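\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\II}{\mathbb I}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\dF}{\dot F}
\newcommand{\dT}{\dot T}
\newcommand{\dto}{\mathrel{\dot\to}}
\newcommand{\clat}{\mathbf{CLat}_{\sqcap}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\EqRel}{\mathbf{EqRel}}
\newcommand{\PMet}{\mathbf{PMet}}
\newcommand{\pow}{\mathcal P}
\newcommand{\dist}{\mathcal D}
\newcommand{\Kan}{\mathcal K}
\newcommand{\Hau}{\mathcal H}
\newcommand{\Ex}{\mathrm E}
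\newcommand{\id}{\mathrm{id}}
\newcommand{\tup}[1]{\langle #1\rangle}
\providecommand{\bigsqcap}{\mathop{\mbox{\Large$\sqcap$}}}

\title{An Exact Condition for Composing\\ Codensity Bisimulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A composition operation on coalgebras acts on bisimulations when its distributive law lifts along a fibration. For codensity liftings, Kori, Watanabe, Rot and Katsumata proved that two conditions on the modalities, commutation and approximation, are sufficient for this. They left open whether approximation holds for the parallel composition of probabilistic systems.

We give a condition that is both necessary and sufficient. For injective truth values, which include all the usual ones, a law lifts if and only if it commutes with the modalities up to propositional connectives. No approximation hypothesis remains, and injectivity cannot be weakened. We then prove a converse of the original theorem: a law on products lifts if and only if the same two liftings can be presented, over larger objects of truth values, by modalities that satisfy the two original conditions. We determine exactly to which other structure functors this converse extends.

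The enlargement is unavoidable. For probabilistic parallel composition, approximation fails on $[0,1]$, which settles the open question. It also fails on every finite-dimensional cube, whereas both conditions can be met on $[0,1]^\omega$. Finally, liftability is undecidable for a fixed law and commuting modalities given by finite tables, so no finite test on the original truth values can be exact.
\end{abstract}

\section{Introduction}

Compositionality of a behavioral equivalence or metric allows one to compare large systems by comparing their components. In the coalgebraic account, systems are coalgebras of a functor $F$, and an operation on them is a distributive law $\lambda$ of a structure functor $T$ over $F$~\cite{TP}. A lifting of $F$ along a fibration fixes the notion of bisimulation~\cite{HJ}, and a lifting of $T$ fixes how bisimulations are combined. Compositionality follows once $\lambda$ is \emph{liftable}, that is, compatible with the two liftings~\cite{BPPR}.

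Kori, Watanabe, Rot and Katsumata~\cite{KWRK} studied liftability when both liftings are \emph{codensity liftings}, given by modalities $\tau$ for $F$ and $\sigma$ for $T$ on objects of truth values. Their main theorem says that $\lambda$ is liftable if the modalities commute with $\lambda$ and have an approximation property. This covers Kripke frames and deterministic automata. For Markov decision processes they could not decide whether approximation holds, and they treated that example separately. Their result on composite bisimulation games rests on the same two conditions, and so was not available for it.

In this paper we close the gap between these conditions and liftability. The main idea is to let modalities act on \emph{powers} of the truth values. Over powers, approximation can always be arranged, and commutation then carries exactly the information that $\lambda$ is liftable. Our contributions are
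\begin{itemize}
\item an equational condition equivalent to liftability, for arbitrary $F$ and $T$, under a hypothesis on truth values that is itself necessary (Theorem~\ref{thm:exact} and Proposition~\ref{prop:inj});
\item the converse of the theorem of~\cite{KWRK} up to a change of modalities, with its exact range of validity (Theorem~\ref{thm:converse}); for products of sets it needs no injectivity (Proposition~\ref{prop:set});
\item a negative answer to the open question, the least power of $[0,1]$ on which the two conditions can be met, and a classification of all modalities that lift the product of distributions (Section~\ref{sec:prob});
\item undecidability of liftability for finite commuting modalities (Theorem~\ref{thm:undec});
\item composite games for liftable laws, including the parallel composition of Markov decision processes (Section~\ref{sec:game}).
\end{itemize}
Section~\ref{sec:overview} recalls the known theorem and states our questions. Proofs that are not given in the text are in the appendix.

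\paragraph{Related work}
The closest work is~\cite{KWRK}, whose setting we keep. Its approximation property comes from~\cite{KKKRH}. Other sufficient conditions for liftability are known for Wasserstein liftings~\cite{BKP} and for Kantorovich liftings when one functor is polynomial~\cite{DGK}. The latter paper also shows that Kantorovich liftings need not commute with composition of functors.

Deriving congruence from a decomposition of modal formulas is an established method~\cite{BFG}, given a categorical form by Klin~\cite{Klin}. Theorem~\ref{thm:exact} is a completeness theorem for this kind of reasoning. Its tools have known origins: Komorida~\cite{Kom} related injective truth values to fiberedness of codensity liftings, and modalities on powers were used in~\cite{Sch,GHNSW} to present a single functor or lifting. Our problem is to present two liftings at once, compatibly with a law between them.

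The coupling argument for the sufficiency half of Theorem~\ref{thm:concave} is that of Gebler, Larsen and Tini~\cite{GLT}. The estimates behind Theorem~\ref{thm:prob} use Hadamard matrices and Grothendieck's inequality in a way familiar from communication complexity~\cite{LS}.

\section{Preliminaries}

We fix $N\ge1$ and write $\II=[0,1]$. A unary functor acts on $N$-tuples componentwise. A single object or morphism used as the argument of an $N$-ary functor stands for the constant tuple.

\subsection{$\clat$-fibrations}

A \emph{$\clat$-fibration} is a faithful fibration $p\colon\EE\to\BB$ whose fibers are small complete lattices and whose reindexing maps preserve meets. We name a morphism of $\EE$ by its image in $\BB$, and write $f\colon P\dto Q$ when $P\sqsubseteq f^*Q$. The word \emph{morphism} refers to $\EE$ unless stated otherwise.

A family $(f_j\colon P\dto Q_j)_j$ is \emph{initial} if $P=\bigsqcap_j f_j^*Q_j$. A single initial morphism is \emph{Cartesian}. We use the following elementary facts freely.
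\begin{itemize}
\item If $(f_j)$ is initial, then $g\colon R\dto P$ if and only if $f_j\circ g\colon R\dto Q_j$ for all $j$.
\item Initial families compose. If $f_j,g_j$ are morphisms and $(g_j\circ f_j)$ is initial, so is $(f_j)$. In particular split monomorphisms are Cartesian.
\item A family of morphisms is initial if it has an initial subfamily. An initial family indexed by a class has one indexed by a set.
\end{itemize}
We assume that $\BB$ is locally small and has small products. Then $\EE$ has products, with initial families of projections, and a terminal object $\one$. A \emph{point} of $P$ is a morphism $z\colon\one\dto P$, and morphisms of the form $z\circ{!}$ are \emph{constant}.

\begin{example}\label{ex:dist}
Let $V$ be $\{0,1\}$ or $\II$. Consider sets with a distance $d\colon X^2\to V$ that vanishes on the diagonal and satisfies the triangle inequality, together with non-expansive maps. With or without symmetry, this gives four \emph{distance fibrations} over $\Set$: equivalence relations ($\EqRel$), preorders, pseudometrics ($\PMet$) and Lawvere metrics. Meets are pointwise suprema of distances. The \emph{standard truth values} are $V$ with distance $|u-v|$ in the symmetric case and $\max(0,v-u)$ otherwise.
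\end{example}

\subsection{Codensity Liftings}

Fix a set-indexed family $(\Om_a)_{a\in A}$ of objects of $\EE$, the \emph{truth values}. A \emph{test} on $P$ is a morphism $P\dto\Om_a$. Let $F\colon\BB\to\BB$ and $T\colon\BB^N\to\BB$ be functors, with \emph{modalities} $\tau_a\colon F(p\Om_a)\to p\Om_a$ and $\sigma_a\colon T(p\Om_a)\to p\Om_a$ in $\BB$. Their \emph{codensity liftings}~\cite{SKDH,KWRK} are
\[
\dF P=\bigsqcap_{a,\ k\colon P\dto\Om_a}(\tau_a\circ Fk)^*\Om_a,\qquad
\dT(P_1,\dots,P_N)=\bigsqcap_{a,\ k_i\colon P_i\dto\Om_a}(\sigma_a\circ Tk)^*\Om_a,
\]
where $k=(k_1,\dots,k_N)$ in the second formula. Taking identities for $k$ shows that $\tau_a\colon\dF\Om_a\dto\Om_a$ and $\sigma_a\colon\dT\Om_a\dto\Om_a$.

\section{Overview}\label{sec:overview}

A natural transformation $\lambda\colon T\circ F^N\Rightarrow F\circ T$ composes coalgebras $c_i\colon X_i\to FX_i$ into the coalgebra $\lambda\circ Tc$. A \emph{bisimulation} on $c_i$ is an object $P_i$ over $X_i$ with $c_i\colon P_i\dto\dF P_i$. The law $\lambda$ is \emph{liftable}, or \emph{$\sigma$ lifts $\lambda$}, if $\lambda\colon\dT\dF P\dto\dF\dT P$ for every tuple $P$. In that case $\dT$ turns bisimulations on the $c_i$ into a bisimulation on $\lambda\circ Tc$.

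\begin{theorem}[{\cite[Theorem 6.2]{KWRK}}]\label{thm:old}
The law $\lambda$ is liftable if the following hold.
\begin{description}
\item[(C)] Commutation: $\tau_a\circ F\sigma_a\circ\lambda=\sigma_a\circ T\tau_a$ for every $a$.
\item[(A)] Approximation: for every tuple $P$, the tests $\tau_a\circ F(\sigma_a\circ Tk)$, where $a\in A$ and $k_i\colon P_i\dto\Om_a$, form an initial family on $\dF\dT P$.
\end{description}
\end{theorem}

Indeed, by (C) and naturality, each member of this family composed with $\lambda$ is the test $\sigma_a\circ T(\tau_a\circ Fk)$ on $\dT\dF P$. The argument also works if $A$ is a proper class.

Liftability depends only on $\dF$ and $\dT$, while (C) and (A) depend on the modalities chosen to define them. This suggests the following notion.

\begin{definition}
A \emph{presentation} of $(\dF,\dT)$ is a family $(\Pi_b,\tau'_b,\sigma'_b)_b$ of truth values and modalities, possibly indexed by a class, whose codensity liftings are $\dF$ and $\dT$. It is \emph{adequate} for $\lambda$ if it satisfies (C) and (A).
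\end{definition}

\begin{question}\label{q}
\leavevmode
\begin{enumerate}
\item Which condition on $\tau$, $\sigma$ and $\lambda$ is equivalent to liftability?
\item Does every liftable law have an adequate presentation?
\item Can an exact condition be checked on the original truth values?
\end{enumerate}
\end{question}

Section~\ref{sec:exact} answers the first two questions, and Sections~\ref{sec:prob} and~\ref{sec:undec} address the third.

\section{Powers of Truth Values}

\begin{definition}
A \emph{power} is a small product of objects $\Om_a$, with repetitions allowed. A \emph{connective} is a morphism between powers. The truth values are \emph{injective} if each $\Om_a$ has a point and, for every Cartesian morphism $f\colon P\dto Z$ into a power, every test on $P$ factors through $f$ in $\EE$.
\end{definition}

\begin{example}
The standard truth values of a distance fibration are injective. In fact a test $k$ extends along any Cartesian $f\colon P\dto Q$, by the McShane formula
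\begin{equation}\label{eq:mcshane}
k'(y)=\min\bigl(1,\ \inf_x\,(k(x)+d(fx,y))\bigr).
\end{equation}
A nonempty set with equality is injective both in $\EqRel$ and among arbitrary endorelations, and the Sierpi\'nski space is injective among topological spaces. This covers all truth values in the examples of~\cite{KWRK}.
\end{example}

For a power $Z$, collect all ways of applying a modality to connectives:
\begin{align*}
\tau^Z&=\tup{\tau_a\circ Fk}_{a,\ k\colon Z\dto\Om_a}\colon\ \dF Z\dto Z^F,\\
\sigma^Z&=\tup{\sigma_a\circ Tk}_{a,\ k_i\colon Z\dto\Om_a}\colon\ \dT Z\dto Z^T.
\end{align*}
Here $Z^F$ and $Z^T$ are the powers with one factor $\Om_a$ for each index shown. Both morphisms are Cartesian by the definition of $\dF$ and $\dT$.

Call a morphism $f\colon P\dto Q$ \emph{conservative} if every test on $P$ factors through it. Every morphism from $P$ to a power then factors through $f$ as well. Call a lifting $G$ \emph{admissible} if each $GP$ has a Cartesian morphism into a power and $G$ sends (tuples of) conservative morphisms to Cartesian ones.

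\begin{lemma}\label{lem:basic}
Let the truth values be injective.
\begin{enumerate}
\item Any finitely many objects have conservative morphisms into a common power.
\item Admissible liftings preserve conservative morphisms and are closed under composition.
\item Codensity liftings are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The tupling of all tests on an object is conservative. Powers have points, so each of finitely many powers is a retract of their product, and split monomorphisms are conservative.

(2) Let $f\colon P\dto Q$ be conservative and let $m\colon GQ\dto Z$ be Cartesian, with $Z$ a power. Then $m\circ Gf$ is Cartesian. By injectivity each test on $GP$ factors through it, and hence through $Gf$. Closure under composition follows.

(3) The tupling of the defining family of $\dF P$ is Cartesian. If $f\colon P\dto Q$ is conservative, the tests on $P$ are exactly the composites $k\circ f$ with $k$ a test on $Q$. Hence $\dF P=(Ff)^*\dF Q$. The same argument applies to $\dT$.
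\end{proof}

A lifting $G$ is \emph{determined at} a class $\mathcal Z$ of objects if, for every tuple $P$, the morphisms $Gk\colon GP\dto GZ$ with $Z\in\mathcal Z$ and $k_i\colon P_i\dto Z$ form an initial family. By Lemma~\ref{lem:basic}, $\dF\dT$ is determined at the class of all powers.

\section{Exact Conditions for Liftability}\label{sec:exact}

\subsection{Commutation up to Connectives}

\begin{theorem}[exact condition]\label{thm:exact}
Let the truth values be injective. The following are equivalent.
\begin{enumerate}
\item The modality $\sigma$ lifts $\lambda$.
\item For every power $Z$ there is a connective $\psi$ such that this diagram commutes in $\BB$:
\begin{equation}\label{eq:square}
\vcenter{\xymatrix@C=3.4em{
TFZ\ar[r]^-{T\tau^Z}\ar[d]_{\lambda}&T(Z^F)\ar[r]^-{\sigma^{Z^F}}&(Z^F)^T\ar@{.>}[d]^{\psi}\\
FTZ\ar[r]_-{F\sigma^Z}&F(Z^T)\ar[r]_-{\tau^{Z^T}}&(Z^T)^F.}}
\end{equation}
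\end{enumerate}
If $\dF\dT$ is determined at a class $\mathcal Z$ of powers, it suffices to check (2) for $Z\in\mathcal Z$. If $\dF\one$ has a point, the conditions are also equivalent to:
\begin{enumerate}
\item[3.] Whenever each $P_i$ is a bisimulation on a coalgebra $c_i$, the object $\dT P$ is a bisimulation on $\lambda\circ Tc$.
\end{enumerate}
\end{theorem}
\begin{proof}
By injectivity $\tau^Z$ and $\sigma^Z$ are conservative. By Lemma~\ref{lem:basic}, the top row of \eqref{eq:square} is therefore a Cartesian morphism out of $\dT\dF Z$, and the bottom row is a Cartesian morphism out of $\dF\dT Z$. We claim that
\begin{equation}\label{eq:local}
\psi\text{ exists at }Z\iff\lambda\colon\dT\dF Z\dto\dF\dT Z.
\end{equation}
If $\lambda$ is a morphism at $Z$, the lower path is a morphism from $\dT\dF Z$ to a power, and it factors through the top row by injectivity. If $\psi$ exists, the lower path is a morphism, and so is $\lambda$ because the bottom row is Cartesian.

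Now let $\dF\dT$ be determined at $\mathcal Z$ and let $\lambda$ be a morphism at each $Z\in\mathcal Z$. For $k_i\colon P_i\dto Z$, the map $FTk\circ\lambda=\lambda\circ TFk$ is a morphism $\dT\dF P\dto\dF\dT Z$. The $FTk$ form an initial family, so $\lambda$ is a morphism at $P$. With \eqref{eq:local}, this proves that (1) and (2) are equivalent, as well as the claim about $\mathcal Z$.

Clearly (1) implies (3). Assume (3) and let $Z$ be a power. Both $Z$ and $\dF Z$ have points, so there are constant morphisms $u\colon Z\dto\dF Z$ and $v\colon\dF Z\dto Z$. The object $P=Z\times\dF Z$ is a bisimulation on $c=F\tup{\id,u}\circ\pi_2$. Hence
\[
FT\pi_1\circ(\lambda\circ Tc)\circ T\tup{v,\id}=FT\pi_1\circ\lambda\circ TF\tup{\id,u}=\lambda
\]
is a morphism $\dT\dF Z\dto\dF\dT Z$. By \eqref{eq:local}, condition (2) holds.
\end{proof}

Condition (2) mentions only modalities and connectives. It says that every formula in which $\tau$ is applied outside $\sigma$ can be rewritten, through $\lambda$, into one in which $\sigma$ is applied outside $\tau$. Theorem~\ref{thm:old} is the case where (A) makes the coordinates $\tau_a\circ F\sigma_a$ sufficient, and (C) lets one choose projections for the corresponding coordinates of $\psi$. Since $T$ is arbitrary, Theorem~\ref{thm:exact} also applies to laws of term monads, such as those arising from GSOS specifications.

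The hypothesis of the theorem cannot be weakened.

\begin{proposition}\label{prop:inj}
Suppose each $\Om_a$ has a point. If (1) implies (2) in Theorem~\ref{thm:exact} for all functors, laws and modalities whose truth values are copies of the $\Om_a$, then the truth values are injective.
\end{proposition}

\subsection{The Converse of the Sufficient Condition}

We next recover (C) and (A) in their original form. An \emph{idempotent} of a morphism $s\colon\dT Y\dto Y$ is a point $y$ of $Y$ with $s\circ Ty=y\circ{!}$. Call $\dT$ \emph{grounded} if it is the codensity lifting of $T$ for some class of modalities on powers, each of which has an idempotent.

\begin{lemma}\label{lem:grounded}
Suppose each $\Om_a$ has a point. Then $\dT$ is grounded if each $\sigma_a$ has an idempotent, or if $\dT\one$ is terminal. In particular, every codensity lifting of the $N$-ary product in a distance fibration is grounded.
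\end{lemma}
\begin{proof}
The first case is immediate. In the second, choose points $z_a$ of $\Om_a$ and put $s_a=\tup{z_a\circ{!},\ \sigma_a\circ T\pi_1}\colon\dT(\Om_a^2)\dto\Om_a^2$. It has the idempotent $\tup{z_a,\sigma_a\circ Tz_a}$. The $s_a$ define $\dT$, because they are morphisms and $\pi_2\circ s_a\circ T\tup{k,k}=\sigma_a\circ Tk$.
\end{proof}

\begin{theorem}[converse]\label{thm:converse}
Let the truth values be injective.
\begin{enumerate}
\item Let $\dT$ be grounded, and let $\dF$ be a codensity lifting or, more generally, an admissible lifting. Then $\lambda$ is liftable if and only if $(\dF,\dT)$ has an adequate presentation by powers. If $\dF$, $\dT$ and $\dF\dT$ are determined at a single power, a single triple $(\Pi,\tau',\sigma')$ suffices.
\item If, for given $T$ and $\sigma$, this equivalence holds for all $F$, $\tau$ and $\lambda$, then $\dT$ is grounded.
\end{enumerate}
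\end{theorem}
\begin{proof}
(1) One direction is Theorem~\ref{thm:old}. For the other, let $\lambda$ be liftable and fix a power $Z$. We construct a power $\Pi$, morphisms $\tau'\colon\dF\Pi\dto\Pi$ and $\sigma'\colon\dT\Pi\dto\Pi$ satisfying (C), and morphisms $\iota_i\colon Z\dto\Pi$, such that
\begin{equation}\label{eq:three}
\tau'\circ F\iota_1,\qquad\sigma'\circ T\iota,\qquad\tau'\circ F(\sigma'\circ T\iota)
\end{equation}
are Cartesian morphisms out of $\dF Z$, $\dT Z$ and $\dF\dT Z$, respectively.

\emph{Step 1: one algebra for $\dT Z$.} Since $\dT$ is grounded, there is a set-indexed initial family $(s_m\circ Tk_m)_{m\in M}$ on $\dT Z$. Here $Y_m$ is a power, $s_m\colon\dT Y_m\dto Y_m$ has an idempotent $y_m$, and $k_{m,i}\colon Z\dto Y_m$. Choose a point $z$ of $Z$ and put
\begin{gather*}
Y=Z\times\prod_mY_m,\qquad s=\tup{z\circ{!},\tup{s_m\circ T\pi_m}_m},\\
y=\tup{z,\tup{y_m}_m},\qquad j_i=\tup{\id,\tup{k_{m,i}}_m}.
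\end{gather*}
Then $y$ is an idempotent of $s\colon\dT Y\dto Y$, each $j_i$ is a split monomorphism, and $s\circ Tj$ is Cartesian.

\emph{Step 2: an algebra containing $\dF Y$.} Choose a Cartesian morphism $e\colon\dF Y\dto W$ into a power. Since $\lambda$ is liftable, $e\circ Fs\circ\lambda$ is a morphism $\dT\dF Y\dto W$. By injectivity and Lemma~\ref{lem:basic}, $Te$ is conservative. So there is $w\colon\dT W\dto W$ with
\begin{equation}\label{eq:w}
w\circ Te=e\circ Fs\circ\lambda.
\end{equation}

\emph{Step 3: the modalities.} Put
\[
\Pi=Y\times W,\qquad\sigma'=\tup{s\circ T\pi_1,\ w\circ T\pi_2},\qquad\tau'=\tup{y\circ{!},\ e\circ F\pi_1}.
\]
Both sides of (C) have first component $y\circ{!}$, as $y$ is an idempotent. For the second component, \eqref{eq:w} and naturality give
\begin{align*}
\pi_2\circ\sigma'\circ T\tau'&=w\circ Te\circ TF\pi_1=e\circ Fs\circ\lambda\circ TF\pi_1\\
&=e\circ F(s\circ T\pi_1)\circ\lambda=\pi_2\circ\tau'\circ F\sigma'\circ\lambda.
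\end{align*}
Let $\iota_i$ pair $j_i$ with a constant morphism to $W$. Composing the morphisms \eqref{eq:three} with $\pi_2$, $\pi_1$ and $\pi_2$ gives
\[
e\circ Fj_1,\qquad s\circ Tj,\qquad e\circ F(s\circ Tj).
\]
These are Cartesian, since $j_1$ and $s\circ Tj$ are conservative and $\dF$ is admissible. Hence the morphisms \eqref{eq:three} are Cartesian.

\emph{Step 4: the presentation.} Take these triples for all powers $Z$. Each of $\dF$, $\dT$ and $\dF\dT$ is determined at the class of powers. Composing the three resulting initial families with \eqref{eq:three} gives initial subfamilies of, respectively, the family defining the codensity lifting for $\tau'$, the one for $\sigma'$, and the family in (A). All members of these three families are morphisms, because $\tau'$ and $\sigma'$ are. So the triples present $(\dF,\dT)$ and satisfy (A). If the three liftings are determined at one $Z$, the same argument needs only the triple for that $Z$.

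(2) Let $F$ be constant at the terminal object, with points of the $\Om_a$ as modalities. Then $\dF$ is constant at $\one$, and the unique law $\lambda={!}$ is liftable. In an adequate presentation each $\tau'_b$ is a point of $\Pi_b$, and (C) says that it is an idempotent of $\sigma'_b$.
\end{proof}

Not every lifting is grounded. For example, on $\EqRel$ let $T$ be constant at $\{0,1\}$ with $\sigma=\id$. A modality for $T$ with an idempotent is constant, so it cannot define $\dT$. For such functors one needs the freedom that $\psi$ provides in Theorem~\ref{thm:exact}.

For products of sets, injectivity can be dropped if the new truth values need not be powers.

\begin{proposition}\label{prop:set}
Let $\BB=\Set$, with a trivial fiber over the singleton, and let the $\Om_a$ be arbitrary nonempty objects. Suppose that $F1\neq\emptyset$, that $T1$ is a singleton, and that $T(X_1,\dots,X_N)$ is empty whenever some $X_i$ is. Then $\sigma$ lifts $\lambda$ if and only if $(\dF,\dT)$ has an adequate presentation.
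\end{proposition}

\subsection{Countable Powers}

A set functor is \emph{countably supported} if each element of its value at $X$ comes from a countable subset of $X$, or from a tuple of such subsets. Over the standard truth values $V$, call $\tau_a$ \emph{continuous} if $k\mapsto\tau_a(Fk(t))$ is continuous on $V^X$, with the product topology, for all $X$ and $t\in FX$. Continuity of $\sigma_a$ is defined likewise.

\begin{proposition}\label{prop:omega}
In a distance fibration, let every $\Om_a$ be the standard object $\Om$, and let $F$ and $T$ be countably supported.
\begin{enumerate}
\item The modality $\sigma$ lifts $\lambda$ if and only if \eqref{eq:square} can be completed at $Z=\Om^\omega$.
\item Suppose also that $A$ is countable, that the modalities are continuous, and that one of the two conditions of Lemma~\ref{lem:grounded} holds. Then $\sigma$ lifts $\lambda$ if and only if $(\dF,\dT)$ has an adequate presentation of the form $(\Om^\omega,\tau',\sigma')$.
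\end{enumerate}
\end{proposition}

\section{Example: Probabilistic Systems}\label{sec:prob}

We work in $\PMet$ with the standard truth values $\II$. Let $\dist$ be the functor of countably supported probability distributions. Its codensity lifting for the expectation $\Ex\colon\dist\II\to\II$ is the Kantorovich lifting $\Kan$. Let $T$ be the $N$-ary product, and let $\lambda^\dist$ form the product distribution.

\subsection{The Modalities that Lift the Product of Distributions}

For any function $\sigma\colon\II^N\to\II$, define the monotone function
\[
\hat\sigma(r)=\sup\{\,|\sigma(u)-\sigma(v)| : u,v\in\II^N,\ |u_i-v_i|\le r_i\text{ for all }i\,\}.
\]
By \eqref{eq:mcshane}, the values of tests at two points range over all pairs whose difference is at most the distance between the points. Hence $\dT(d_1,\dots,d_N)$ is the pseudometric $(x,y)\mapsto\hat\sigma\bigl((d_i(x_i,y_i))_i\bigr)$.

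\begin{theorem}\label{thm:concave}
The following are equivalent: (1) $\sigma$ lifts $\lambda^\dist$; (2) diagram \eqref{eq:square} can be completed at $Z=\II^2$; (3) $\hat\sigma$ is concave in each argument separately.
\end{theorem}

\begin{example}
Let $N=2$. Condition (C) holds exactly when $\sigma$ is affine in each argument. It is \emph{not necessary}: $\sigma(u,v)=\min(1,u+v)$ equals $\hat\sigma$ and is concave.

It is also \emph{not sufficient}. Take $\sigma(u,v)=u+v-2uv=(1-ab)/2$, where $a=1-2u$ and $b=1-2v$. Then $\hat\sigma(\frac12,\frac12)$ is the maximum of $|ab-a'b'|/2$, where $(a,a')$ and $(b,b')$ range over the hexagon with vertices $\pm(1,1)$, $\pm(1,0)$, $\pm(0,1)$. By bilinearity it is attained at vertices and equals $\frac12$. Since $\hat\sigma(0,\frac12)\ge\frac12$ and $\hat\sigma(1,\frac12)=1$, concavity fails.
\end{example}

\subsection{The Approximation Condition}

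From now on let $N=2$ and $\sigma=\sigma_\oplus$, where $\sigma_\oplus(u,v)=u+v-uv$. By~\cite[Section 5.1.2]{KWRK}, $\hat\sigma_\oplus=\sigma_\oplus$. This function is affine in each argument, so it satisfies (C) and lifts $\lambda^\dist$. It is not jointly concave, so the concavity hypothesis used for it in~\cite[Section 7.3]{KWRK} should be read in the separate sense. That section leaves open whether $\sigma_\oplus$ satisfies (A).

\begin{theorem}\label{thm:prob}
Let $\dT$ be the lifting given by $\sigma_\oplus$.
\begin{enumerate}
\item The presentation $(\II,\Ex,\sigma_\oplus)$ of $(\Kan,\dT)$ does not satisfy (A).
\item For no finite $n$ does a presentation by powers $\II^{n_b}$ with all $n_b\le n$ satisfy (A), whatever its modalities are.
\item No presentation by powers, of any size, in which every $\tau'_b$ is the coordinatewise expectation is adequate for $\lambda^\dist$.
\item There is an adequate presentation $(\II^\omega,\tau',\sigma')$.
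\end{enumerate}
\end{theorem}

For (1), give $X=\{0,1\}$ the discrete metric. Let $\mu$ and $\nu$ be uniform on the diagonal of $X^2$ and on its complement. The metric of $\dT(X,X)$ is discrete, so $\mu$ and $\nu$ are at Kantorovich distance $1$. But for all $k_1,k_2\colon X\to\II$,
\[
\bigl|(\Ex_\mu-\Ex_\nu)\,\sigma_\oplus(k_1,k_2)\bigr|=\tfrac12\,|k_1(0)-k_1(1)|\,|k_2(0)-k_2(1)|\le\tfrac12.
\]
Part (4) follows from Theorem~\ref{thm:concave} and Proposition~\ref{prop:omega}, since both modalities are continuous and $0$ is an idempotent of $\sigma_\oplus$. Parts (2) and (3) are proved in the appendix. They show that in Theorem~\ref{thm:converse} one must both pass to infinite powers and change the modality of $F$.

\subsection{Markov Decision Processes}

Let $\Hau$ be the codensity lifting of the powerset functor $\pow$ for $\inf\colon\pow\II\to\II$. It is the Hausdorff lifting, with the convention $\inf\emptyset=1$~\cite{Games}. Markov decision processes are $\pow\dist$-coalgebras, and their bisimulation metrics are given by $\Hau\Kan$. Parallel composition is $\lambda^{\pow\dist}=\pow\lambda^\dist\circ\lambda^\pow$, where $\lambda^\pow(U,U')=U\times U'$.

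\begin{corollary}\label{cor:mdp}
The law $\lambda^{\pow\dist}$ is liftable for $(\Hau\Kan,\dT)$ on all pseudometric spaces. It has an adequate presentation consisting of a single triple on a power of $\II$.
\end{corollary}

Liftability on countable spaces is~\cite[Proposition 7.3]{KWRK}, and the resulting bound on distances is due to~\cite{GLT}. The adequate presentation is what makes Theorem~\ref{thm:old} applicable to this example.

\section{Undecidability of Liftability}\label{sec:undec}

For finite truth values and functors that preserve finite sets, (C) is a finite check. One might hope to strengthen it to an exact finite check. We show that this is impossible, even for one fixed law.

Let $\pow_f$ be the finite powerset functor, and put
\[
GX=\pow_f\pow_f\pow_f(X\times X),\qquad FX=\pow_fX+GX\times GX.
\]
Write $\mathsf{in}$ and $\mathsf{out}$ for the two injections, and $\bot=\mathsf{in}(\emptyset)$. For nonempty finite $S\subseteq X$ and $S'\subseteq Y$, put $\lambda(\mathsf{in}\,S,\mathsf{in}\,S')=\mathsf{out}(h,v)$, where
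\begin{align*}
h&=\Bigl\{\bigl\{\{((x,y),(x',y)):y\in S'\}:x'\in S\bigr\}:x\in S\Bigr\},\\
v&=\Bigl\{\bigl\{\{((x,y),(x,y')):x\in S\}:y'\in S'\bigr\}:y\in S'\Bigr\}.
\end{align*}
On all other arguments let $\lambda$ be $\bot$. Direct images commute with these expressions and preserve and reflect emptiness. So $\lambda\colon FX\times FY\to F(X\times Y)$ is natural.

\begin{theorem}\label{thm:undec}
For this $F$ and $\lambda$, the following problem is $\Pi^0_1$-complete. Given a finite nonempty set $\Om$, regarded as an object of $\EqRel$ under equality, and tables for $\tau\colon F\Om\to\Om$ and $\sigma\colon\Om^2\to\Om$ that satisfy (C), decide whether $\sigma$ lifts $\lambda$.
\end{theorem}
\begin{proof}
Inclusions of subspaces are conservative in $\EqRel$, so $\dT\dF$ and $\dF\dT$ send them to Cartesian morphisms. As $F$ is finitary, a failure of liftability occurs already on finite sets, where it can be checked. Thus the problem is in $\Pi^0_1$.

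A \emph{domino system} is a finite set $C$ with relations $R_h,R_v\subseteq C^2$. It \emph{tiles a torus} if for some $m,n\ge1$ there is $k\colon\mathbb Z_m\times\mathbb Z_n\to C$ with $(k(x,y),k(x+1,y))\in R_h$ and $(k(x,y),k(x,y+1))\in R_v$ for all $x,y$. This property is $\Sigma^0_1$-complete~\cite{GK,BGG}.

Given a domino system, let $\Om=C\uplus\{0,1,2\}$. Put $\sigma(1,1)=1$, and $\sigma=0$ elsewhere. Put $\tau(\mathsf{out}(h,v))=2$ if every member of $h$ has an element that is a subset of $R_h$, and every member of $v$ has an element that is a subset of $R_v$. Put $\tau=0$ elsewhere. Then, for $k\colon X\times Y\to\Om$, the value of $\tau\circ Fk\circ\lambda$ is $2$ exactly at those pairs $(\mathsf{in}\,S,\mathsf{in}\,S')$ of nonempty sets for which
\begin{equation}\label{eq:tile}
\begin{aligned}
&\forall x\in S\ \exists x'\in S\ \forall y\in S'.\ (k(x,y),k(x',y))\in R_h,\\
&\forall y\in S'\ \exists y'\in S'\ \forall x\in S.\ (k(x,y),k(x,y'))\in R_v.
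\end{aligned}
\end{equation}
Its value is $0$ otherwise. Since $\sigma$ takes no value in $C$ and $\tau$ never takes the value $1$, both sides of (C) are constantly $0$.

If \eqref{eq:tile} holds, choose witnesses $x\mapsto x'$ and $y\mapsto y'$. Each of these maps on a finite nonempty set has a cycle, and $k$ restricted to the two cycles tiles a torus. So if the system tiles no torus, every $\tau\circ Fk\circ\lambda$ is constant, and $\lambda$ is liftable.

Conversely, let $k$ tile $X\times Y=\mathbb Z_m\times\mathbb Z_n$, and give $X$ and $Y$ the equality relation. Applying $\sigma$ to characteristic functions of points shows that $\dT(X,Y)$ is equality too, so $k$ is a test on it. The elements $\mathsf{in}\,X$ and $\bot$ are equivalent in $\dF X$, because $\tau$ vanishes on the first summand. Hence $(\mathsf{in}\,X,\mathsf{in}\,Y)$ and $(\bot,\mathsf{in}\,Y)$ are equivalent in $\dT(\dF X,\dF Y)$. But $\tau\circ Fk\circ\lambda$ sends them to $2$ and $0$, so $\lambda$ is not liftable.
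\end{proof}

Diagram \eqref{eq:square} is a finite check at each $Z=\Om^n$. The theorem implies that no bound on $n$ computable from the modalities makes these checks exact.

\section{Composite Codensity Games}\label{sec:game}

Fix a presentation $(\Pi,\tau',\sigma')$ and coalgebras $c_i\colon X_i\to FX_i$. In the \emph{composite game} of~\cite[Section 8]{KWRK}, Spoiler's positions are tuples $P$ with $P_i$ over $X_i$. Spoiler plays maps $k_i\colon X_i\to p\Pi$ such that $\sigma'\circ T\bigl((\tau'\circ Fk_i\circ c_i)_i\bigr)$ is not a morphism $\dT P\dto\Pi$. Duplicator answers with a tuple $P'$ such that some $k_i$ is not a morphism $P'_i\dto\Pi$. An \emph{invariant} is a set of Spoiler's positions from which Duplicator can answer every move within the set.

Under (C) and (A), invariants correspond to bisimulations~\cite[Theorem 8.9]{KWRK}. The converse theorem allows us to replace these two conditions by liftability.

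\begin{corollary}
In the situation of Theorem~\ref{thm:converse}(1), let $\lambda$ be liftable and let $\dF$, $\dT$ and $\dF\dT$ be determined at a single power. Then there is a presentation $(\Pi,\tau',\sigma')$ with the following property, for all coalgebras $c_i$. A set of positions that contains its componentwise join $Q$ is an invariant if and only if $\dT Q$ is a bisimulation on $\lambda\circ Tc$. In particular, this holds for the parallel composition of Markov decision processes.
\end{corollary}
\begin{proof}
Take the adequate presentation from Theorem~\ref{thm:converse}, or from Corollary~\ref{cor:mdp}. Duplicator can answer $k$ within the set unless $k_i\colon Q_i\dto\Pi$ for all $i$. Every move available from a position in the set is available from $Q$. So the set is an invariant exactly when, for all $k_i\colon Q_i\dto\Pi$, the map
\[
\sigma'\circ T\bigl((\tau'\circ Fk_i\circ c_i)_i\bigr)=\tau'\circ F(\sigma'\circ Tk)\circ\lambda\circ Tc
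\]
is a morphism $\dT Q\dto\Pi$. The equality is (C). By (A), the condition says that $\lambda\circ Tc\colon\dT Q\dto\dF\dT Q$.
\end{proof}

\section{Conclusion}

For injective truth values, liftability is equivalent to commutation up to connectives. For grounded structure functors it is also equivalent to the two conditions of~\cite{KWRK} in a suitable presentation. These results are characterizations and do not give an algorithm; in particular, the presentation of Theorem~\ref{thm:converse} is constructed from the lifted law. Theorem~\ref{thm:undec} shows that no algorithm exists in general. It remains to find broad classes of laws for which a fixed finite power suffices in \eqref{eq:square}, as $\II^2$ does for the product of distributions.

\appendix
\section{Omitted Proofs}

\subsection{Omitted Proofs for Section~\ref{sec:exact}}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
Let $f\colon P\dto\prod_{i\in I}\Om_{a_i}$ be Cartesian and let $k\colon P\dto\Om_{a_0}$ be a test, where $0\notin I$. Take $N=1$ and the truth values $(\Om_{a_i})_{i\in I\cup\{0\}}$. Let $T$ be constant at $pP$, with $\sigma_i=\pi_i\circ f$ for $i\in I$ and $\sigma_0$ constant. Let $F$ be constant at $p\Om_{a_0}$, with $\tau_0=\id$ and $\tau_i$ constant for $i\in I$.

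Every object has constant tests, so $\dT$ is constant at $P$ and $\dF$ is constant at $\Om_{a_0}$. Thus $\lambda=k$ is liftable, and \eqref{eq:square} can be completed at any power. One coordinate of its lower path is $k$. Every coordinate of its top row is constant or of the form $\pi_i\circ f$, so the top row factors through $f$ in $\EE$. Hence $k$ does too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:set}]
One direction is Theorem~\ref{thm:old}. Let $\lambda$ be liftable. Every element of an object is a point, since the fiber over the singleton is trivial. For a nonempty object $Z$ choose $z\in Z$, and let $t$ be the unique element in the image of $Tz$. Put
\[
Y=Z\times\dT Z,\qquad s=\tup{z\circ{!},T\pi_1},\qquad y=(z,t),\qquad j_i=\tup{\id,t\circ{!}}.
\]
Then $y$ is an idempotent of $s$, and both $j_i$ and $s\circ Tj$ are split monomorphisms. Take the nonempty object $W=\dF Y$, with $e=\id$ and $w=Fs\circ\lambda$. Step 3 of the proof of Theorem~\ref{thm:converse} gives a triple satisfying (C). The morphisms \eqref{eq:three} are now split monomorphisms, and hence Cartesian.

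Take these triples for all nonempty $Z$. Since $\dF$ and $\dT$ are determined at the $\Om_a$, the triples form a presentation. If all $P_i$ are nonempty, each is a retract of $Z=\prod_iP_i$. Functors preserve split monomorphisms, so (A) holds at $P$.

If some $P_i$ is empty, then so is $\dT P$. For each triple there is a tuple $k$ of constant tests, and $\sigma'\circ Tk$ is the only map $\emptyset\to\Pi$. So the family in (A) is the whole family defining $\dF(\dT P)$, and it is initial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:omega}]
(1) Let $t,t'$ be elements of $\dF\dT P$. Both come from a tuple of countable subspaces $S_i\subseteq P_i$. Put $k_i=\tup{d(s,-)}_{s\in S_i}\colon P_i\dto\Om^\omega$, padded with constant coordinates if necessary. Its restriction to $S_i$ is Cartesian, because the coordinate $s=x$ realizes $d(x,x')$. By \eqref{eq:mcshane}, this restriction and the inclusion of $S_i$ are both conservative. By Lemma~\ref{lem:basic}, $FTk$ therefore preserves the distance from $t$ to $t'$. Thus $\dF\dT$ is determined at $\Om^\omega$, and Theorem~\ref{thm:exact} applies.

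(2) The liftings $\dF$ and $\dT$ are also determined at $\Om^\omega$, as $\Om$ is a retract of it. Let $d_n$ be the maximum of the distances in the first $n$ coordinates. Let $\mathcal C$ be the countable set of tests on $\Om^\omega$ of the form
\[
x\mapsto\min\bigl(1,\ \min_{j\le l}\,(q_j+d_n(r_j,x))\bigr),\qquad q_j\in V\cap\mathbb Q,\quad r_j\in(V\cap\mathbb Q)^n.
\]
For a test $k$ and a finite set $S\subseteq\Om^\omega$, the functions $\min_{s\in S}(k(s)+d_n(s,-))$ converge to $k$ on $S$. Hence $\mathcal C$ is dense among all tests for pointwise convergence. By continuity, the families defining $\dF(\Om^\omega)$ and $\dT(\Om^\omega)$ remain initial when $k$ is restricted to $\mathcal C$.

Now follow the proof of Theorem~\ref{thm:converse} with $Z=\Om^\omega$ and the modalities of Lemma~\ref{lem:grounded}. In Step 1 we can take $M$ countable, so that $Y\cong\Om^\omega$. In Step 2 we can then take $W$ to be a countable power. Thus $\Pi\cong\Om^\omega$.
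\end{proof}

\subsection{Omitted Proofs for Section~\ref{sec:prob}}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
By Theorem~\ref{thm:exact}, (1) implies (2).

Assume (2). By \eqref{eq:local}, $\lambda^\dist$ is non-expansive at $\II^2$. Fix $r_2,\dots,r_N\in\II$ and put $g=\hat\sigma(-,r_2,\dots,r_N)$. For $s,t,\theta\in\II$, consider the following distributions on $\II^2$:
\begin{align*}
\mu_1&=\theta\delta_{(0,0)}+(1-\theta)\delta_{(1,0)},&\nu_1&=\theta\delta_{(0,s)}+(1-\theta)\delta_{(1,t)},\\
\mu_i&=\delta_{(0,0)},&\nu_i&=\delta_{(0,r_i)}\qquad(i\ge2).
\end{align*}
Their Kantorovich distances are at most $\theta s+(1-\theta)t$ and $r_i$, respectively. The distance to the support of $\bigotimes_i\mu_i$ is a test on $\dT(\II^2)$. Its expectation under $\bigotimes_i\mu_i$ is $0$. Since $g$ is monotone, its expectation under $\bigotimes_i\nu_i$ is $\theta g(s)+(1-\theta)g(t)$. Non-expansiveness gives
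\[
\theta g(s)+(1-\theta)g(t)\le g(\theta s+(1-\theta)t).
\]
The other arguments are treated in the same way, which proves (3).

Assume (3), and let $\mu_i,\nu_i$ be distributions on $(X_i,d_i)$. By Lemma~\ref{lem:basic} and \eqref{eq:mcshane}, we may compute their distance in the countable union of their supports. On a countable space, Kantorovich--Rubinstein duality~\cite[Theorem 5.10]{Villani} provides a coupling $\gamma_i$ of $\mu_i$ and $\nu_i$ with $\Ex_{\gamma_i}d_i=\Kan(d_i)(\mu_i,\nu_i)$. For every test $f$ on $\dT(d_1,\dots,d_N)$,
\[
\bigl|\Ex_{\otimes\mu_i}f-\Ex_{\otimes\nu_i}f\bigr|\le\Ex_{\otimes\gamma_i}\,\hat\sigma(d_1,\dots,d_N)\le\hat\sigma(\Ex_{\gamma_1}d_1,\dots,\Ex_{\gamma_N}d_N).
\]
The last step applies Jensen's inequality to one independent variable at a time. This proves (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}, parts (2) and (3)]
Let $H$ be a Hadamard matrix of order $2^r$, and put
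\[
M=H\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad m=2^{r+1}.
\]
The $m\times m$ matrix $M$ has entries $\pm1$, zero row and column sums, and operator norm $\sqrt{2m}$. Give $X=\{1,\dots,m\}$ the discrete metric. Let $\mu$ and $\nu$ be uniform on the positions of the entries $+1$ and $-1$, respectively. Their distance in $\Kan\dT(X,X)$ is $1$, and $\mu-\nu=2M/m^2$. For all $S,S'\subseteq X$, the norm bound gives
\begin{equation}\label{eq:rect}
|(\mu-\nu)(S\times S')|\le\frac2{m^2}\cdot\sqrt{2m}\cdot m=2\sqrt{2/m}=:\varepsilon_m.
\end{equation}
In both parts we show that, for large $m$, every member of the family in (A) sends $\mu$ and $\nu$ to points at distance at most $\frac12$. This contradicts (A).

(2) In any presentation, $\tau'$ and $\sigma'$ are morphisms. So it suffices to bound $|(\Ex_\mu-\Ex_\nu)\,g\circ(k_1\times k_2)|$ for all $k_1,k_2\colon X\to\Pi$ and all tests $g$ on $\dT(\Pi,\Pi)$. Partition $\Pi$ into at most $q^n$ cells of diameter at most $1/q$. Then $g\circ(k_1\times k_2)$ is within $2/q$ of a linear combination, with coefficients in $\II$, of at most $q^{2n}$ indicators of rectangles. By \eqref{eq:rect}, the difference of expectations is at most $4/q+q^{2n}\varepsilon_m$. Take $q=16$ and $m$ large.

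(3) Let $\Pi=\II^J$, and let $g\colon\Pi^2\to\II$ be a coordinate of $\sigma'$. As $\tau'$ is the coordinatewise expectation, it suffices to bound $|(\Ex_\mu-\Ex_\nu)\,g\circ(k_1\times k_2)|$. By (C), $g$ is affine in each argument. Identify $\Pi$ affinely with the unit ball of $\ell_\infty(J)$, and write $u_x=k_1(x)$ and $v_y=k_2(y)$. The function
\[
\beta(u,v)=g(u,v)-g(u,0)-g(0,v)+g(0,0)
\]
extends to a bilinear form of norm at most $2$ on $\ell_\infty(J)$. Since the rows and columns of $M$ sum to zero,
\[
(\Ex_\mu-\Ex_\nu)\,g\circ(k_1\times k_2)=\frac2{m^2}\sum_x\beta(u_x,w_x),\qquad w_x=\sum_yM_{xy}v_y.
\]
Grothendieck's inequality~\cite[Section 2]{Pisier} states that there is an absolute constant $K_G$ such that every bounded bilinear form $\beta$ on a space $C(K)$, and in particular on $\ell_\infty(J)$, satisfies
\[
\Bigl|\sum_x\beta(u_x,w_x)\Bigr|\le K_G\|\beta\|\,\Bigl\|\sum_xu_x^2\Bigr\|_\infty^{1/2}\Bigl\|\sum_xw_x^2\Bigr\|_\infty^{1/2}.
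\]
In each coordinate we have $\sum_xu_x^2\le m$, and $\sum_xw_x^2\le2m^2$ by the norm bound on $M$. So the difference of expectations is at most $2K_G\varepsilon_m$, independently of $J$. Take $m$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mdp}]
First, $(\II,\inf,\sigma_\oplus)$ is adequate for $\lambda^\pow$. Condition (C) holds because $\sigma_\oplus$ is monotone and continuous, with $\sigma_\oplus(1,-)=\sigma_\oplus(-,1)=1$. For (A), let $U,U'\subseteq X\times Y$ and $(x,y)\in U$. The test $\sigma_\oplus(d_1(x,-),d_2(y,-))$ has infimum $0$ on $U$, and its infimum on $U'$ is the distance from $(x,y)$ to $U'$. These tests, and those with $U$ and $U'$ exchanged, realize the Hausdorff distance. Thus $\lambda^\pow$ is liftable. So is $\lambda^\dist$ by Theorem~\ref{thm:concave}, and hence so is their composite.

The lifting $\Hau\Kan$ is admissible by Lemma~\ref{lem:basic}, and $\dT$ is grounded and determined at $\II^\omega$. By Theorem~\ref{thm:converse}, it remains to show that $\Hau\Kan\dT$ and $\Hau\Kan$ are determined at $\II^\omega$.

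Let $U,U'$ be elements of $\Hau\Kan\dT P$ and let $\mu\in U$. Choose countable sets $S_i$ such that $\mu$ is supported in $S_1\times S_2$. Put $k_i=\tup{d_i(s,-)}_{s\in S_i}\colon P_i\dto\II^\omega$ and $k=k_1\times k_2$. The map $k$ preserves the distance from each point of $S_1\times S_2$ to every point. For a test $f$ on $\dT P$, define a test on $\dT(\II^\omega)$ by
\[
f'(z)=\min\bigl(1,\ \inf_{s\in S_1\times S_2}(f(s)+d(ks,z))\bigr).
\]
Then $f'\circ k\ge f$, with equality on $S_1\times S_2$. So for every distribution $\nu$, the difference $\Ex_\nu f-\Ex_\mu f$ is at most the distance between $\dist k(\mu)$ and $\dist k(\nu)$. Applying this also to $1-f$ shows that $\dist k$ preserves the distance from $\mu$ to every $\nu$. Hence the distance from $\mu$ to $U'$ is at most the Hausdorff distance between the images of $U$ and $U'$.

Taking the supremum over $\mu\in U$, and symmetrically over $U'$, proves the claim for $\Hau\Kan\dT$. The same argument with a single space proves it for $\Hau\Kan$.
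\end{proof}

\end{document}
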